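# A sharp criterion for state constraints in stochastic control and games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the second order form of Soner's inward pointing condition implies the comparison principle for state constraint problems with controlled degenerate diffusion. Comparison holds for all Bellman and Isaacs equations with given inward dynamics if and only if, at each boundary point, the inward covariance matrices are multiples of one matrix of rank at most two. Consequently, Soner's theorem extends to stochastic control exactly in dimensions $n\le3$, and to stochastic games exactly in dimensions $n\le 2$. For $n\ge5$ we construct a Bellman equation with smooth data that has two solutions differing on an open set.

## 1. Introduction

We study a controller who minimizes a discounted cost while keeping a diffusion in the closure of a smooth domain $\Omega\subset\mathbb R^n$, possibly against an opponent. For deterministic control, Soner [16] proved that the value function is continuous and is the unique constrained viscosity solution, provided that some control points strictly inward at every boundary point. For a diffusion with volatility $\sigma$ and generator $\mathcal L$, the corresponding requirement is that some control satisfy
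$$\sigma^\top Dd=0,\qquad \mathcal Ld>0\qquad\text{on }\partial\Omega,\tag{1.1}$$
where $d$ is the distance to the boundary. Such a control pushes the state inward, and its noise is tangential. We decide whether (1.1) suffices for Soner's conclusion.

The first order theory was developed further in [5, 13], and unbounded drifts with nondegenerate noise were treated in [14]. For bounded controls and degenerate noise, Katsoulakis [12] proved comparison for subsolutions whose boundary values are nontangential upper limits. Ishii and Loreti [11] and Bouchard and Nutz [4] obtain this property by assuming that the state can be moved inward *without noise*. For the related exit time problem, Barles and Burdeau [1] treat uncontrolled diffusion, and Barles and Rouy [2] treat controlled diffusion under further structural conditions on the controls at the boundary. Rokhlin [15] uses the stochastic Perron method to reduce the characterization of the value function to a comparison principle, and [3] avoids boundary conditions by adding a state variable. As far as we know, it has remained open whether (1.1) alone is enough.

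The obstacle is a mismatch of scales. If the inward control is used for a time $t$, the state gains a distance of order $t$ from the boundary but moves by $\sqrt t$ along it. The controller may wait until the tangential displacement is also of order $t$. By the tests of Dvoretzky and Erdős [7] and Spitzer [17], a $k$-dimensional Brownian motion satisfies $|B_t|\le t$ at arbitrarily small times exactly when $k\le2$. An opponent who can switch between two nonproportional covariances makes a planar martingale behave as if its dimension exceeded two, an effect familiar from Gilbarg and Serrin [8]. These observations only serve as a guide; the proofs use explicit barriers.

Our results are the following.

- We give a necessary and sufficient condition on the inward dynamics for comparison to hold regardless of the other controls and of the costs (Theorem 3.1). It allows tangential noise, controlled diffusion and an opponent.
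- Condition (1.1), for a Lipschitz feedback, suffices for Bellman equations when $n\le3$ and for Isaacs equations when $n=2$. In every higher dimension, and in every domain, it does not even guarantee the existence of a solution continuous up to the boundary (Corollary 3.2).
- For $n\ge5$, uniqueness can fail on an open subset of the domain, with smooth data (Proposition 3.1).

Section 2 introduces the equation, the inward families and the rank condition. Section 3 contains the main theorem, its proof and its consequences. The Appendix contains two deferred proofs and the standard facts about viscosity solutions that we use.

## 2. Statement of the problem

### 2.1. The equation

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, and let $\lambda>0$. Fix $d\in C^2(\mathbb R^n)$, bounded together with its first two derivatives, which is positive exactly in $\Omega$ and equals the signed distance near $\partial\Omega$. For a matrix $\sigma$ with $n$ rows and a vector $\mu$, put
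$$a=\sigma\sigma^\top,\qquad L(x,q,X)=\tfrac12\operatorname{Tr}[a(x)X]+\mu(x)\cdot q,\qquad \mathcal L\varphi=L(\cdot,D\varphi,D^2\varphi).$$
Indices on $\sigma$ and $\mu$ carry over to $a$, $L$ and $\mathcal L$.

**Assumption 2.1.** The functions $\sigma^{\alpha\beta},\mu^{\alpha\beta},f^{\alpha\beta}$ are bounded and Lipschitz on $\mathbb R^n$, uniformly in $(\alpha,\beta)\in\mathcal A\times\mathcal B$.

The controller chooses $\alpha$ and the opponent chooses $\beta$. An *Isaacs operator* is a function
$$F(x,q,X)=\sup_{\alpha}\inf_{\beta}\big\{-L^{\alpha\beta}(x,q,X)-f^{\alpha\beta}(x)\big\},$$
or the same expression with $\sup$ and $\inf$ exchanged, whose coefficients satisfy Assumption 2.1. It is a *Bellman operator* if $\mathcal B$ is a singleton. We consider
$$\lambda u+F(x,Du,D^2u)=0\tag{2.1}$$
with the state constraint boundary condition. For a bounded function $u$, write
$$u^\star(x)=\lim_{r\downarrow0}\ \sup_{\Omega\cap B_r(x)}u,\qquad x\in\overline\Omega.$$

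**Definition 2.1.** A *subsolution* is a bounded upper semicontinuous viscosity subsolution of (2.1) in $\Omega$.

A *supersolution* is a bounded lower semicontinuous function $v$ on $\overline\Omega$ such that $\lambda v(x)+F(x,D\varphi(x),D^2\varphi(x))\ge0$ whenever $\varphi\in C^2(\mathbb R^n)$ and $v-\varphi$ has a local minimum relative to $\overline\Omega$ at $x\in\overline\Omega$.

A *solution* is a bounded function $U$ on $\overline\Omega$ such that $U^\star$ is a subsolution and the lower semicontinuous envelope $U_*$ is a supersolution.

We say that *comparison holds* if $u^\star\le v$ on $\overline\Omega$ for every subsolution $u$ and every supersolution $v$.

### 2.2. Inward families

**Definition 2.2.** An *inward family* is a collection $\mathcal I=(\sigma_i,\mu_i)_{i\in I}$, uniformly bounded and uniformly Lipschitz, such that for some $c_0>0$,
$$\sigma_i^\top Dd=0,\qquad \mathcal L_id\ge2c_0\qquad\text{on }\partial\Omega,\quad i\in I.$$
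The operator $F$ *admits* $\mathcal I$ if there is a constant $C_0$ such that, for $x\in\overline\Omega$ near $\partial\Omega$ and all $q,X$,
$$F(x,q,X)\ge-\sup_{i\in I}L_i(x,q,X)-C_0.\tag{2.2}$$

If a feedback of the controller produces Lipschitz coefficients that satisfy (1.1) uniformly over the actions of the opponent, then $F$ admits the resulting family, indexed by $I=\mathcal B$. For a Bellman operator this family has one element. By uniform continuity, every inward family satisfies
$$|\sigma_i^\top Dd|\le Cd,\qquad \mathcal L_id\ge c_0\qquad\text{in }\Omega\text{ near }\partial\Omega.\tag{2.3}$$

**Lemma 2.1.** *If $\varphi\in C^2$ has a local maximum relative to $\overline\Omega$ at $x$, then $\mathcal L_i\varphi(x)\le0$ for all $i\in I$. In particular, if $F$ admits $\mathcal I$, then all large constants are supersolutions.*

*Proof.* Only the case $x\in\partial\Omega$ needs an argument. There $D\varphi(x)=-\kappa Dd(x)$ with $\kappa\ge0$. The function $\psi=\varphi+\kappa d$ has zero gradient at $x$ and a local maximum along $\partial\Omega$. Hence $D^2\psi(x)\le0$ on the tangent space, which contains the columns of $\sigma_i(x)$. Therefore $\mathcal L_i\varphi(x)\le-\kappa\mathcal L_id(x)\le0$. The last assertion follows from (2.2) and the boundedness of the costs. ∎

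### 2.3. The extremal solutions

Let $V_\varepsilon$ be the bounded continuous solution, given by Lemma A.2, of
$$\lambda V_\varepsilon+F(x,DV_\varepsilon,D^2V_\varepsilon)=\varepsilon^{-1}\min\{\operatorname{dist}(x,\Omega),1\}\qquad\text{in }\mathbb R^n.\tag{2.4}$$
This is the equation of the game in which leaving $\overline\Omega$ is penalized rather than forbidden. On $\overline\Omega$, define
$$V_-=\sup_{\varepsilon>0}V_\varepsilon,\qquad V_+=\big(\sup\{u:\ u\text{ is a subsolution}\}\big)^\star.$$

**Proposition 2.1.** *Suppose that $F$ admits an inward family. Then $V_-$ and $V_+$ are solutions, $V_-$ is the smallest supersolution, $V_+$ is the largest subsolution, and $V_-\le V_+$.*

*Proof.* See the Appendix. ∎

Thus comparison holds if and only if $V_-=V_+$ on $\overline\Omega$.

### 2.4. The rank condition

**Definition 2.3.** An inward family satisfies the *rank condition* at $x_0\in\partial\Omega$ if all the matrices $a_i(x_0)$, $i\in I$, are nonnegative multiples of one positive semidefinite matrix of rank at most two.

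For a single inward control this says that $\operatorname{rank}\sigma(x_0)\le2$. The noiseless inward controls of the earlier theory have rank zero.

## 3. The main result and its proof

We begin with two lemmas. A function $u$ has the *cone property* at $x_0\in\partial\Omega$ if there are points $x_j\in\Omega$ with
$$x_j\to x_0,\qquad u(x_j)\to u^\star(x_0),\qquad \sup_j\frac{|x_j-x_0|}{d(x_j)}<\infty.$$
The first lemma is Soner's doubling argument [16], in the second order form of [12, 11]. We include the proof.

**Lemma 3.1.** *Let $u$ be a subsolution and $v$ a supersolution. Suppose that $v$ is continuous on $\overline\Omega$, or that $u$ has the cone property at every boundary point. Then $u^\star\le v$ on $\overline\Omega$.*

*Proof.* Write $u$ for $u^\star$, and let $m=\max_{\overline\Omega}(u-v)$ be attained at $x_0$. We choose $x_j\in\Omega$ and $y_j\in\overline\Omega$ converging to $x_0$, and positive numbers $\varepsilon_j\to0$, such that $u(x_j)-v(y_j)\to m$ and $h_j=x_j-y_j$ satisfies $|h_j|\le\varepsilon_j$. If $x_0\in\partial\Omega$, we also require $Dd(x_0)\cdot h_j\ge c\varepsilon_j$ for some $c>0$. The choices are as follows.

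- If $x_0\in\Omega$, take $x_j=y_j=x_0$.
- If $x_0\in\partial\Omega$ and the cone property holds, take the corresponding $x_j$, with $y_j=x_0$ and $\varepsilon_j=|h_j|$.
- If $x_0\in\partial\Omega$ and $v$ is continuous, take $x_j\to x_0$ with $u(x_j)\to u(x_0)$, and $y_j=x_j-\varepsilon_jDd(x_0)$ with $\varepsilon_j$ so small that $y_j\in\Omega$.

Fix $\eta\in(0,1)$, and let $(\hat x_j,\hat y_j)$ maximize
$$u(x)-v(y)-\eta\varepsilon_j^{-2}|x-y-h_j|^2-\eta|y-x_0|^2$$
over $\overline\Omega\times\overline\Omega$. The maximum is at least $m-o(1)$. Since $u$ and $v$ are bounded, $\hat x_j-\hat y_j\to0$, and so $\limsup_j(u(\hat x_j)-v(\hat y_j))\le m$. It follows that
$$\hat x_j-\hat y_j=h_j+o(\varepsilon_j),\qquad \hat y_j\to x_0,\qquad u(\hat x_j)-v(\hat y_j)\to m.$$
If $x_0\in\partial\Omega$, then $d(\hat x_j)\ge d(\hat y_j)+c\varepsilon_j-o(\varepsilon_j)>0$. In all cases, therefore, $\hat x_j\in\Omega$ for large $j$.

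Apply Lemma A.1 to $u$ and $v+\eta|\cdot-x_0|^2$, and subtract the two viscosity inequalities. With $q_j=2\eta\varepsilon_j^{-2}(\hat x_j-\hat y_j-h_j)$, Assumption 2.1 gives
$$\lambda\big(u(\hat x_j)-v(\hat y_j)\big)\le C\eta\varepsilon_j^{-2}|\hat x_j-\hat y_j|^2+C(1+|q_j|)|\hat x_j-\hat y_j|+C\eta.$$
Letting $j\to\infty$ yields $\lambda m\le C\eta$. Since $\eta$ is arbitrary, $m\le0$. ∎

**Lemma 3.2.** *Suppose that the rank condition fails at $x_0$. Then there are $k\in\{2,3\}$, a $k\times n$ matrix $P$ of rank $k$ with $P\,Dd(x_0)=0$, a positive $1$-homogeneous function $\rho\in C^\infty(\mathbb R^k\setminus\{0\})$, and $c>0$, such that*
$$\sup_{i\in I}\operatorname{Tr}\big[Pa_i(x_0)P^\top D^2\log\rho(y)\big]\ge c|y|^{-2},\qquad y\ne0.\tag{3.1}$$

*Proof.* Let $T$ be the span of the ranges of the matrices $a_i(x_0)$. It is orthogonal to $Dd(x_0)$, and $\dim T\ge2$ because the rank condition fails.

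Suppose that $\dim T\ge3$. Some average $\bar a$ of finitely many $a_i(x_0)$ has rank at least three. Choose $P$ with rows in $T$ and $P\bar aP^\top=I_3$, and take $\rho=|y|$. Since $\Delta\log|y|=|y|^{-2}$ in $\mathbb R^3$, (3.1) holds.

Suppose that $\dim T=2$. Two of the matrices, say $a_1$ and $a_2$, are linearly independent, so their sum has rank two. Choose $P$ with rows in $T$ such that
$$Pa_1P^\top=I_2+\operatorname{diag}(\kappa_1,\kappa_2),\qquad Pa_2P^\top=I_2-\operatorname{diag}(\kappa_1,\kappa_2).$$
Linear independence gives $\kappa_1\ne\kappa_2$. In polar coordinates, set $\log\rho=\log|y|+\delta\cos4\phi$. Then
$$|y|^2\max_{i=1,2}\operatorname{Tr}\big[Pa_iP^\top D^2\log\rho\big]=-16\delta\cos4\phi+\big|(\kappa_2-\kappa_1)\cos2\phi+O(\delta)\big|.$$
Where $\cos4\phi\le-\frac12$, this is at least $8\delta$. Elsewhere $|\cos2\phi|\ge\frac12$, and it is at least $\frac12|\kappa_2-\kappa_1|-C\delta$. A small $\delta>0$ gives (3.1). ∎

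**Theorem 3.1.** *Let $\mathcal I$ be an inward family.*

1. *If the rank condition holds at every point of $\partial\Omega$, then comparison holds for every Isaacs operator that admits $\mathcal I$.*
2. *Suppose that the rank condition fails at $x_0\in\partial\Omega$, and let $\nu=Dd(x_0)$. Then there is $N>0$ such that, for the operator given on $\overline\Omega$ by*
$$F(x,q,X)=\max\Big\{-\sup_{i\in I}L_i(x,q,X),\ -N|x-x_0|^2\,\nu^\top X\nu\Big\}-|x-x_0|^2,\tag{3.2}$$
*comparison fails and no solution is continuous on $\overline\Omega$.*

The operator (3.2) admits $\mathcal I$. It adds a single control, with zero drift and with the affine volatility $\sqrt{2N}\,\nu(x-x_0)^\top$. The coefficients are cut off far from $\Omega$, so that Assumption 2.1 holds.

*Proof.* We will use the identities
$$\mathcal L(\varphi\psi)=\varphi\mathcal L\psi+\psi\mathcal L\varphi+\sigma^\top D\varphi\cdot\sigma^\top D\psi,\qquad \mathcal Le^\varphi=e^\varphi\big(\mathcal L\varphi+\tfrac12|\sigma^\top D\varphi|^2\big).$$

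*Step 1 (sufficiency).* By Lemma 3.1, it is enough to show that a subsolution $u$ has the cone property at a given boundary point, which we take to be $0$. All sets in this step are subsets of $\Omega\cap B_R$, for a small $R$.

*Step 1.1. Coordinates and a maximum principle.* Let $\nu=Dd(0)$. We may write $a_i(0)=c_i\bar a$, where $c_i\ge0$, the matrix $\bar a$ has rank $k\in\{1,2\}$, and $\bar a\nu=0$. If all $a_i(0)$ vanish, any such $\bar a$ will do. Choose matrices $P$ and $Z$, with $k$ and $n-1-k$ rows, such that $P\bar aP^\top=I_k$, $Z\bar a=0$, and their rows form a basis together with $\nu$. Set
$$y=Px,\qquad z=Zx,\qquad t=d(x),$$
with $z=0$ if $k=n-1$. Then $|x|$ is comparable to $|y|+|z|+t$. Since $Z\sigma_i(0)=0$, the Lipschitz bounds and (2.3) give
$$|Pa_iP^\top-c_iI_k|\le C|x|,\qquad |Z\sigma_i|\le C|x|,\qquad |\sigma_i^\top Dt|\le Ct,\qquad \mathcal L_it\ge c_0.\tag{3.3}$$
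All estimates in Step 1 are uniform in $i$, and we omit this index. The constants $C$ do not depend on the parameters $b,M,K,s$ introduced below.

Add a large multiple of $t$ to $u$; this does not affect the cone property. By (2.2) and (3.3), we may then assume that $\sup_i\mathcal L_i\varphi\ge1$ at every local maximum of $u-\varphi$ in $\Omega\cap B_R$. This has the following consequence.

> **(MP)** Let $G\subset\Omega\cap B_{R/2}$ be open. Let $\varphi$ be $C^2$ near $\overline G\cap\Omega$ and bounded there, with $\mathcal L_i\varphi\le0$ in $G$ for all $i$. If $u\le\varphi$ on $\partial G\cap\Omega$, then $u\le\varphi$ in $G$.

Indeed, $\mathcal L\log t\ge c_0/t-C\ge0$ if $R$ is small. For $\delta>0$, the function $u-\varphi+\delta\log t$ tends to $-\infty$ at $\partial\Omega$, so it attains its maximum over $\overline G\cap\Omega$. It cannot do so in $G$, and it is nonpositive on $\partial G\cap\Omega$. Now let $\delta\downarrow0$.

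We will fix a constant $b>0$, then $M\ge1$, and then $K\ge\max\{2M,b\}$, all depending only on $\mathcal I$ and $\Omega$. Define the cone
$$\mathcal C=\{|y|\le Kt,\ |z|\le Kt\}.$$
Suppose that the cone property fails. After adding a constant to $u$, we have
$$u\le0\ \text{ on }\mathcal C\text{ near }0,\qquad u^\star(0)>0.\tag{3.4}$$
For small $s>0$, let
$$D_s=\{|y|\le s,\ Kt\le s,\ |z|\le Mt+10s^2\},\qquad \omega(s)=\sup_{D_s}u,\qquad \ell=\log(1/s).$$
The set $D_s$ contains all points of $\Omega$ close enough to $0$. Hence
$$\omega(s)\ge u^\star(0)>0.\tag{3.5}$$
Put
$$\xi=s^{-2}\Big(\sqrt{|z|^2+s^4}-Mt\Big).$$
On $D_s$ we have $Mt\le s$ and $|x|\le Cs$. The Hessian of $z\mapsto\sqrt{|z|^2+s^4}$ has norm at most $s^{-2}$. Therefore (3.3) yields
$$\mathcal L\xi\le s^{-2}(C-c_0M),\qquad |\sigma^\top D\xi|\le Cs^{-2}(|x|+Mt)\qquad\text{on }D_s.\tag{3.6}$$

*Step 1.2. A logarithmic barrier.* Let $\varepsilon=e^{-3}$. We claim that
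$$u\le\omega(s)(1-1/\ell)\qquad\text{on }S=D_s\cap\{|y|\le\varepsilon s,\ \xi\le-2\}.\tag{3.7}$$
Define
$$\Lambda=1+\log\frac{s}{|y|}+\frac{bt}{|y|},\qquad W=\Lambda(1-e^\xi)-2,\qquad G=\{Kt<|y|<s,\ W>0\}.$$
On $\overline G$ we have $\Lambda\ge1$ and $W\ge0$, so $\xi<0$. This implies $|z|<Mt$ and $s^2<Mt$. Consequently $\overline G\subset D_s$ and
$$|x|+Mt\le C|y|,\qquad |y|\ge s^2,\qquad W\le\Lambda-2\le\ell\qquad\text{on }\overline G.\tag{3.8}$$

The rank condition enters at this point. Since $k\le2$,
$$\Delta_y(-\log|y|)=(2-k)|y|^{-2}\ge0,\qquad \Delta_y|y|^{-1}=(3-k)|y|^{-3}\ge0.$$
With (3.3) and (3.8), we obtain in $G$
$$\mathcal L(-\log|y|)\ge-\frac{C_1}{|y|},\qquad \mathcal L\frac{t}{|y|}\ge\frac{c_0}{|y|}-\frac{Ct}{|y|^2}\ge\frac{c_0-C/K}{|y|}.$$
Take $b=2C_1/c_0$ and require $C/K\le c_0/2$. Then $\mathcal L\Lambda\ge0$ in $G$. Since $bt\le|y|$, we also have $|\sigma^\top D\Lambda|\le C/|y|$. By (3.6) and (3.8), $|\sigma^\top D\xi|\le C|y|/s^2$. Thus, if $M$ is large,
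$$\begin{aligned}\mathcal LW&=(1-e^\xi)\mathcal L\Lambda-\Lambda\mathcal Le^\xi-e^\xi\,\sigma^\top D\Lambda\cdot\sigma^\top D\xi\\&\ge s^{-2}e^\xi\big[(c_0M-C)\Lambda-C\big]\ge0\qquad\text{in }G.\end{aligned}$$

No point of $\overline G$ has $|y|=s$, since there $\Lambda\le2$ and $W<0$. A point of $\partial G$ therefore satisfies either $W=0$, in which case $u\le\omega(s)$, or $|y|=Kt$. In the second case it lies in $\mathcal C$, and $u\le0$. By (MP) and the bound $W\le\ell$,
$$u\le\omega(s)(1-W/\ell)\qquad\text{in }G.$$
Now consider a point of $S$. If $|y|\le Kt$, it lies in $\mathcal C$, and (3.7) follows from (3.4). Otherwise $\Lambda\ge4$ and $W\ge4(1-e^{-2})-2>1$. The point then lies in $G$, and (3.7) follows again.

*Step 1.3. Passing to a smaller scale.* We show that
$$\omega(\varepsilon s/4)\le\Big(1-\frac1{2\ell}\Big)\omega(s).\tag{3.9}$$
Let
$$G'=\{|y|<\varepsilon s,\ Kt<s,\ |z|<Mt+10s^2,\ \xi>-2\},\qquad H=\frac{|y|^2}{\varepsilon^2s^2}+\frac{\xi+2}{12}.$$
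We have $H\ge0$ on $\overline{G'}$. By (3.6), increasing $M$ if necessary,
$$\mathcal LH\le s^{-2}\Big(\frac C{\varepsilon^2}+\frac{C-c_0M}{12}\Big)\le0\qquad\text{in }G'.$$
This fixes $M$, and we now fix $K$. We compare $u$ with $\varphi=\omega(s)\big(1-(1-H)/\ell\big)$ on $\partial G'\cap\Omega$.

- Where $\xi=-2$, the inequality $u\le\varphi$ follows from (3.7).
- Where $|y|=\varepsilon s$ or $|z|=Mt+10s^2$, we have $H\ge1$, so $u\le\omega(s)\le\varphi$.
- Where $Kt=s$, we have $|y|\le Kt$ and $|z|\le s/2+10s^2\le Kt$ for small $s$. The point lies in $\mathcal C$, so $u\le0\le\varphi$.

By (MP), $u\le\varphi$ in $G'$. A point of $D_{\varepsilon s/4}$ lies either in $S$ or in $G'$. In the latter case it satisfies $\xi\le2$, and so $H\le\frac1{16}+\frac13<\frac12$. This proves (3.9).

*Step 1.4. Iteration.* We conclude as in the classical Wiener test. Take $s_j=s_0(\varepsilon/4)^j$ with $s_0$ small. Since $\sum_j1/\log(1/s_j)=\infty$, (3.9) gives $\omega(s_j)\to0$. This contradicts (3.5) and proves assertion 1.

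*Step 2 (necessity).* Let $x_0=0$. Take $P$ and $\rho$ from Lemma 3.2, and write $y=Px$ and $\rho=\rho(Px)$. We work in $\Omega\cap B_R\cap\{y\ne0\}$, for a small $R$. For $\gamma\in(0,\frac12]$ and $A>0$, put
$$\tau=d+|x|^2,\qquad h=(\tau/\rho)^\gamma,\qquad w=A\rho^\gamma-h.$$
Note that $\rho^2\le C|x|^2\le C\tau$.

*Step 2.1. The inward dynamics.* By (3.1) and the uniform Lipschitz bounds, there is $c>0$ such that, for small $R$, each point has an index $i$ with
$$\mathcal L_i\log\rho\ge2c\rho^{-2}.$$
Moreover, (2.3) implies $|\sigma_i^\top D\tau|\le C|x|\le C\sqrt\tau$. Hence
$$|\sigma_i^\top D\log\rho|^2\le C\rho^{-2},\qquad |\sigma_i^\top D\log\tau|^2\le C\tau^{-1},\qquad \mathcal L_i\log\tau\le C\tau^{-1}.$$
For this index,
$$\mathcal L_ih\le\gamma h\Big(\frac C\tau-\frac{2c-C\gamma}{\rho^2}\Big),\qquad \mathcal L_i\rho^\gamma\ge2c\gamma\rho^{\gamma-2}.$$
Fix $\gamma$ with $C\gamma\le c$. Then $\mathcal L_ih$ can be positive only where $\tau\le C\rho^2$. There $\tau$ is comparable to $\rho^2$, so $h/\tau\le C\rho^{\gamma-2}$. Thus $\mathcal L_ih\le C\rho^{\gamma-2}$ in all cases, and we can fix $A$ such that
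$$\sup_{i\in I}\mathcal L_iw\ge\rho^{\gamma-2}.\tag{3.10}$$
Decrease $R$ so that $A\rho^\gamma\le1$.

*Step 2.2. The additional control.* Since $P\nu=0$, the function $\rho$ is constant in the direction $\nu$. Near $0$ we have $\partial_\nu\tau\ge\frac12$ and $|\partial_\nu^2\tau|\le C$. After decreasing $R$ once more,
$$\partial_\nu^2w=\gamma h\Big[(1-\gamma)\frac{(\partial_\nu\tau)^2}{\tau^2}-\frac{\partial^2_\nu\tau}{\tau}\Big]\ge\frac{c'h}{\tau^2}$$
for some $c'>0$. Therefore $|x|^2\partial_\nu^2w\ge c''h^{1-2/\gamma}$ with $c''>0$. On $\{1+w>0\}$ we have $h\le2$, so we can fix $N$ such that
$$N|x|^2\partial_\nu^2w\ge2\lambda\qquad\text{on }\{1+w>0\}.\tag{3.11}$$

*Step 2.3. A subsolution and a supersolution in the wrong order.* Define
$$u_0=\big(1+w-3|x|^2/R^2\big)^+\quad\text{in }\Omega\cap B_R\cap\{y\ne0\},\qquad u_0=0\quad\text{elsewhere in }\Omega.$$
This function vanishes near $\Omega\cap\{y=0\}$ and near $\Omega\cap\partial B_R$. It is therefore continuous in $\Omega$, and $0\le u_0\le2$. On $\{u_0>0\}$, (3.10) and (3.11) give
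$$\lambda u_0-\sup_i\mathcal L_iu_0\le C_R-\rho^{\gamma-2}\le C_R'|x|^2,\qquad \lambda u_0-N|x|^2\partial_\nu^2u_0\le\frac{6N}{R^2}|x|^2.$$
The second inequality in the first chain holds because $\rho\le C|x|$, so that $C_R-\rho^{\gamma-2}$ is negative for small $|x|$. Where $u_0=0$, a test function touching from above has a local minimum, and the subsolution inequality is immediate. Thus $u=\delta u_0$ is a subsolution for (3.2) if $\delta>0$ is small.

Choose $e\perp\nu$ with $Pe\ne0$. If $C$ is large, the points $re+Cr^2\nu$ lie in $\Omega$ for small $r>0$. At these points $\tau=O(r^2)$ and $\rho=r\rho(Pe)$, so $w\to0$ as $r\downarrow0$. Hence $u^\star(0)\ge\delta$.

Let $v(0)=0$, and let $v$ equal a large constant on $\overline\Omega\setminus\{0\}$. Away from $0$, this is a supersolution by Lemma 2.1. It is also one at $0$, because $F(0,q,X)\ge0$ for all $q,X$. Since $u^\star(0)>v(0)$, comparison fails.

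Finally, suppose that $U$ is a solution continuous on $\overline\Omega$. Lemma 3.1 applies both to the pair $(u,U)$ and to the pair $(U,v)$. It gives $\delta\le U(0)\le0$, which is impossible. ∎

**Corollary 3.1.** *Suppose that $F$ admits an inward family satisfying the rank condition on $\partial\Omega$. Then (2.1) has exactly one solution $V$. It is continuous on $\overline\Omega$, and $V_\varepsilon\to V$ uniformly on $\overline\Omega$ as $\varepsilon\downarrow0$.*

*Proof.* By Proposition 2.1 and Theorem 3.1, $V_-=V_+$. This function is both lower and upper semicontinuous; call it $V$. Any solution $U$ satisfies $U^\star\le V\le U_*\le U$ on $\overline\Omega$. Hence $U=V$ in $\Omega$. At a boundary point this gives $U^\star=V=U_*$, so the two solutions have the same interior limit and the same lower envelope there; as usual, we identify solutions with this property. The uniform convergence follows from Dini's theorem. ∎

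**Corollary 3.2** (Sharp dimensions). *Let $\Omega\subset\mathbb R^n$ be any bounded $C^2$ domain.*

1. *Comparison holds for all Bellman operators admitting a single inward control if and only if $n\le3$.*
2. *Comparison holds for all Isaacs operators admitting an inward family if and only if $n=2$.*

*In the remaining dimensions there are such operators, with two actions for the controller and at most two for the opponent, for which no solution is continuous on $\overline\Omega$. Their coefficients are smooth if $\Omega$ is smooth.*

*Proof.* The range of $a_i(x_0)$ lies in the tangent space, which has dimension $n-1$. So the rank condition is automatic for a single control when $n\le3$, and for any family when $n=2$.

For the converse, let $\Pi=I-Dd\,Dd^\top$ and $\mu=C\,Dd$, with $C$ large. The pair $(\Pi,\mu)$ is an inward control of rank $n-1$, and it violates the rank condition if $n\ge4$. If $n\ge3$, choose independent tangent vectors $e_1,e_2$ at some $x_0\in\partial\Omega$. Then $\{(\Pi e_1,\mu),(\Pi e_2,\mu)\}$ is an inward family that violates the rank condition at $x_0$. In both cases, apply Theorem 3.1. ∎

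**Remark 3.1.** In the plane, no regularity of the inward feedback is needed. Suppose that for each $\bar x\in\partial\Omega$ some action $\alpha(\bar x)$ satisfies $\sigma^{\alpha\beta}(\bar x)^\top Dd(\bar x)=0$ and $\mathcal L^{\alpha\beta}d(\bar x)\ge2c_0$ for all $\beta$. At a point $x$ near the boundary, use the action attached to its nearest boundary point. Then (2.2) and (2.3) hold. So does (3.3), with $c_i$ depending on $x$, because $y$ is scalar and $z$ is absent. Step 1 uses only these pointwise bounds and the boundedness of the coefficients, so comparison holds.

Theorem 3.1 exhibits a failure of comparison at a boundary point. The next result shows that the failure can also occupy an open set.

**Proposition 3.1.** *For every $n\ge5$ there are a smooth bounded domain and a Bellman operator with smooth coefficients, admitting a single inward control, such that $V_-<V_+$ on an open ball in $\Omega$.*

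*Proof.* See the Appendix. ∎

**Remark 3.2.** Theorem 3.1 characterizes the inward families that guarantee comparison for *every* operator admitting them. A particular operator may satisfy comparison for other reasons, such as the structure assumed in [1, 2]. We also do not know whether $V_-$ and $V_+$ can differ at an interior point for a Bellman operator with an inward control when $n=4$.

## Appendix

### A.1. Proof of Proposition 2.1

*Step 1. The function $V_-$.* The functions $V_\varepsilon$ increase as $\varepsilon\downarrow0$. Each is a subsolution that is continuous on $\overline\Omega$, so it has the cone property. By Lemma 3.1, $V_\varepsilon\le v$ on $\overline\Omega$ for every supersolution $v$. In particular $V_-$ is bounded, by Lemma 2.1. It is lower semicontinuous, and $V_-^\star$ is a subsolution by Lemma A.2.

Extend $V_-$ to $\mathbb R^n$ by the same formula. We claim that $V_-=+\infty$ outside $\overline\Omega$. Suppose instead that $V_-(x)<\infty$ at some $x\notin\overline\Omega$, and take a closed ball centered at $x$ and disjoint from $\overline\Omega$. For a large $A$, independent of $\varepsilon\le1$, the function $V_\varepsilon+A|\cdot-x|^2$ attains its minimum over this ball at an interior point. There the left-hand side of the supersolution inequality for (2.4) is bounded above independently of $\varepsilon$, while the right-hand side tends to infinity. This proves the claim.

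Now let $V_--\varphi$ have a strict local minimum relative to $\overline\Omega$ at $x$. By the claim, it is a strict local minimum in $\mathbb R^n$. By monotone convergence, $V_\varepsilon-\varphi$ has local minima at points $x_\varepsilon\to x$ with $V_\varepsilon(x_\varepsilon)\to V_-(x)$. The right-hand side of (2.4) is nonnegative, so the limit gives the supersolution inequality at $x$. Thus $V_-$ is a solution and is the smallest supersolution.

*Step 2. The function $V_+$.* This is Perron's method in the form of Ishii [9]. By Lemmas 2.1 and 3.1, all subsolutions lie below one constant. Lemma A.2 then shows that $V_+$ is the largest subsolution. Since $V_\varepsilon$ is a subsolution continuous on $\overline\Omega$, we have $V_\varepsilon\le V_+$, and so $V_-\le V_+$.

Suppose that $(V_+)_*-\varphi$ has a strict local minimum relative to $\overline\Omega$, equal to zero, at a point $x$ where $\lambda\varphi+F(x,D\varphi,D^2\varphi)<0$. For small $r$ and then small $\delta>0$, the function $\varphi+\delta$ is a classical subsolution in $B_r(x)$ and lies below $V_+$ on $\Omega\cap(B_r(x)\setminus B_{r/2}(x))$. Replacing $V_+$ by $\max\{V_+,\varphi+\delta\}$ in $\Omega\cap B_r(x)$ produces a subsolution. The boundary values of $V_+$ are limits of its interior values, so this subsolution exceeds $V_+$ somewhere in $\Omega$. The contradiction shows that $(V_+)_*$ is a supersolution. ∎

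### A.2. Proof of Proposition 3.1

The construction uses a cost-free trajectory that runs along two opposite faces of the domain. An inward displacement at the first face becomes an outward displacement at the second.

*Step 1. The equation.* Write $x=(\theta,y,z,t)\in\mathbb R\times\mathbb R^3\times\mathbb R^{n-5}\times\mathbb R$, and let
$$Q=\{-1<\theta<6,\ |y|<1,\ |z|<1\}.$$
Choose a smooth bounded domain $\Omega$ that coincides with the slab $\{0<t<1\}$ over a neighborhood of $\overline Q$. Choose a smooth inward control whose generator over $\overline Q$ is
$$\mathcal L_0=\tfrac12\Delta_y+(1-2t)\partial_t.$$
To obtain one, cut off the volatility within the flat region, and join the drift to $Dd$ by a partition of unity.

Take smooth functions $g,\kappa:\mathbb R\to[0,1]$ such that
$$g(0)=\tfrac12,\quad g=0\text{ on }[1,2],\quad g=1\text{ on }[3,\infty),\qquad \kappa=0\text{ on }(-\infty,\tfrac72],\quad \kappa=1\text{ on }[4,\infty).$$
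Define
$$\mathcal L_1=(5-\theta)\big(\partial_\theta+g'(\theta)\partial_t\big)+9\kappa(\theta)^2|y|^2\partial_t^2.$$
Its volatility $\sqrt{18}\,\kappa(\theta)e_ty^\top$ is smooth. Let $x_*=(0,0,0,\frac12)$, and let $\chi:\mathbb R^n\to[0,1]$ be smooth, supported in $B_{1/4}(x_*)$, and equal to one near $x_*$. For a large constant $C_0$, consider the Bellman equation
$$u+\max\big\{-\mathcal L_0u-C_0,\ -\mathcal L_1u,\ \chi|Du|-C_0\big\}=0.\tag{A.1}$$
The last term comes from the drifts $\chi e$ with $|e|\le1$.

*Step 2. A subsolution.* Let $\zeta=g(\theta)-t$. Put $j=\zeta^+$ for $\theta\ge1$ and $j=0$ for $\theta\le2$. These definitions agree in the slab for $1\le\theta\le2$. For $y\ne0$, let
$$w=1+2|y|-\frac{j}{|y|}.$$
For $y=0$, let $w=1$ if $j=0$ and $w=-\infty$ if $j>0$. Set
$$\psi=|y|^2+|z|^2+\operatorname{dist}(\theta,[0,5])^3,\qquad u=\big(e^\theta(w^+)^2-10e^6\psi\big)^+$$
over $Q$, and $u=0$ elsewhere in $\Omega$. Since $w\le3$ over $Q$, the function $u$ vanishes near $\partial Q$. It is bounded and upper semicontinuous.

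The subsolution inequality is immediate where $u=0$. At a point with $u>0$ and $y=0$, we have $j=0$. Then $u$ has a convex conical singularity in $y$, and no $C^2$ function touches it from above.

Consider next a point with $u>0$ and $y\ne0$, near which $j$ is a smooth function of $\zeta$ with $0\le j'\le1$. In $\mathbb R^3$ we have $\Delta|y|^{-1}=0$ and $\Delta|y|=2/|y|$, so
$$\mathcal L_0w=\frac{2+(1-2t)j'}{|y|}>0.$$
Hence $\mathcal L_0(e^\theta w^2)\ge0$, and $u-\mathcal L_0u\le9e^6+30e^6\le C_0$.

The first order part of $\mathcal L_1$ annihilates $\zeta$, and $\mathcal L_1\psi\le0$. Where $\kappa\ne0$, we have $j=1-t$. Therefore
$$\mathcal L_1u\ge e^\theta\big[(5-\theta)w^2+18\kappa^2\big]\ge e^\theta w^2\ge u.$$
The middle inequality uses $5-\theta\ge1$ when $\theta\le4$, and $w^2\le9$ when $4\le\theta<6$.

The remaining points have $\zeta=0$ and $2<\theta<3$, so that $\kappa=0$ nearby. There we approximate $\zeta^+$ uniformly by smooth nonnegative functions of $\zeta$ with derivative in $[0,1]$. The same calculations apply, and the inequalities pass to the limit by stability of viscosity subsolutions.

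Finally, $j=0$ on $B_{1/4}(x_*)$, so $u$ is Lipschitz there. Thus $u+\chi|Du|\le C_0$ holds in the viscosity sense in $\Omega$ if $C_0$ is large. We conclude that $u$ is a subsolution of (A.1). It is continuous near $x_*$, and $u(x_*)=1$.

*Step 3. A supersolution.* Let
$$\Gamma=\{(\theta,0,0,g(\theta)):0\le\theta\le5\}\subset\overline\Omega.$$
Choose $A\ge C_0$ so large that $\chi=1$ on $\{A|x-x_*|\le C_0\}$. Define
$$v=0\ \text{ on }\Gamma,\qquad v=\min\{C_0,\ A|x-x_*|\}\ \text{ on }\overline\Omega\setminus\Gamma.$$
This function is lower semicontinuous. Let $\varphi$ touch it from below at $x$.

- If $v(x)=C_0$, then $\mathcal L_0\varphi(x)\le0$ by Lemma 2.1, and the first term in (A.1) gives the supersolution inequality.
- If $0<v(x)<C_0$, then $\chi(x)|D\varphi(x)|=A\ge C_0$, and the third term gives it.
- If $x\in\Gamma$, then $\mathcal L_1$ reduces on $\Gamma$ to a vector field whose forward flow preserves $\Gamma$. Since $\varphi\le0=\varphi(x)$ on $\Gamma$ near $x$, we get $\mathcal L_1\varphi(x)\le0$, and the second term gives it.

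Thus $v$ is a supersolution. By Proposition 2.1, near $x_*$,
$$V_-\le v<\tfrac12<u\le V_+.\qquad ∎$$

### A.3. Standard facts about viscosity solutions

**Lemma A.1** ([6, Theorem 3.2]). *Let $u$ be upper semicontinuous and $v$ lower semicontinuous on $\overline\Omega$. Let $\kappa>0$ and $h\in\mathbb R^n$, and suppose that $u(x)-v(y)-\frac\kappa2|x-y-h|^2$ has a maximum at $(\hat x,\hat y)$. Put $q=\kappa(\hat x-\hat y-h)$. Then there are symmetric matrices $X,Y$ such that*
$$(q,X)\in\overline J^{2,+}_{\overline\Omega}u(\hat x),\qquad (q,Y)\in\overline J^{2,-}_{\overline\Omega}v(\hat y),\qquad \begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\kappa\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.$$
*In particular, $\operatorname{Tr}[\sigma\sigma^\top X-\sigma'\sigma'^\top Y]\le3\kappa|\sigma-\sigma'|^2$ for any two matrices $\sigma,\sigma'$ of the same size with $n$ rows.*

**Lemma A.2** ([10] and [6, Lemma 4.2]). *Let $F$ be an Isaacs operator.*

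1. *For every bounded Lipschitz function $g$, the equation $\lambda V+F(x,DV,D^2V)=g$ has a unique bounded continuous viscosity solution on $\mathbb R^n$. This solution is nondecreasing in $g$.*
2. *If the supremum of a nonempty family of subsolutions is bounded, then its upper semicontinuous envelope is a subsolution.*
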